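\documentclass[12pt]{amsart}
\usepackage{amsthm,amssymb}
\usepackage[colorlinks]{hyperref}
\usepackage[margin=1in]{geometry}

\def\GL{{\rm GL}}
\def\Gr{{\rm Gr}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\I{{\mathcal I}}
\def\cO{{\mathcal O}}
\def\cS{{\mathcal S}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\supp}{supp}
\newcommand\defn[1]{{\bf #1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title{Cyclic Demazure modules and rank conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lam proved that a cyclic Demazure module is spanned by the canonical basis elements indexed by the cyclic Demazure crystal, and that it is dual to a graded piece of the coordinate ring of a positroid variety. We give a short proof from two general properties of canonical bases. It does not use the cyclic symmetry of the canonical basis, Kashiwara's theorem on Demazure modules, or Frobenius splitting.
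\end{abstract}
\maketitle

\section{Introduction}
The degree $d$ part of the coordinate ring of the Grassmannian $\Gr(k,n)$ is dual to the irreducible representation $V(d\omega_k)$. For a Schubert variety, a Demazure module takes the place of $V(d\omega_k)$. Lam \cite{Lam} showed that for a positroid variety $\Pi_f$ one obtains an intersection $V_f(d\omega_k)$ of $n$ rotated Demazure modules, and that this intersection has a canonical basis, indexed by a set of tableaux defined through promotion. This note gives a simpler proof of that result, stated below as Theorem \ref{thm:main}.

The proof in \cite{Lam} combines three substantial theorems. The first says that cyclic rotation permutes the canonical basis by promotion. Lam deduces it from the Kazhdan--Lusztig theoretic work of Rhoades \cite{Rho}, and Rush \cite{Rush} later obtained it from the description by Berenstein and Zelevinsky \cite{BZ} of the action of the longest permutation. The second is Kashiwara's theorem \cite{KasDem} that Demazure modules are spanned by canonical basis elements. The third is the theorem of Knutson, Lam and Speyer \cite{KLS,KLS2}, proved by Frobenius splitting, that the intersection of rotated Schubert varieties defining $\Pi_f$ is reduced.

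We use none of the three. A positroid variety is defined by bounding the ranks of cyclic intervals $A$ of columns. Such a bound is invariant under both $\GL(A)$ and $\GL(A^c)$, and at least one of $A$ and $A^c$ is an ordinary interval. For that group, the ideal of the bound is a term of the isotypic filtration, so it is spanned by dual canonical basis elements (Proposition \ref{prop:one}). Thus the basis never has to be rotated. A sum of these ideals is radical because of the Leibniz rule (Lemma \ref{lem:square}), and the theorem follows. All that we need about canonical bases is (B1) and (B2) of Section \ref{sec:can}, which hold for every highest weight.

The closest earlier use of single rank conditions is by Almousa, Gao and Huang \cite{AGH}. They find the standard monomials of $\Pi_f$ one cyclic interval at a time, pass to the complement when the interval wraps around, and identify the result with Lam's crystal. They take reducedness from \cite{KLS2}. Other borrowed ideas are credited where they appear.

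The proof ends in Section \ref{sec:proof}. Two short supplements recover related statements of \cite{Lam}: the interpretation by global sections (Section \ref{sec:sections}) and the cyclic symmetry itself (Section \ref{sec:cyclic}). We do not discuss the separate results of \cite{Lam} on Temperley--Lieb invariants and total positivity.

\section{The dual canonical basis}
Fix $1\le k<n$, write $[n]=\{1,\ldots,n\}$, and let $d$ denote a positive integer.

\subsection{The coordinate ring}
We represent $X\in\Gr(k,n)$ as the row span of a $k\times n$ matrix $x$. The maximal minors $\Delta_I$ generate the homogeneous coordinate ring $R\subset\C[x_{pj}]$, graded by $\deg\Delta_I=1$. For a closed subset $Y\subset\Gr(k,n)$, let $\I(Y)\subset R$ be the ideal of all functions vanishing on the affine cone over $Y$, vertex included.

The group $\GL(n)$ acts on $R$ by $(h\cdot g)(x)=g(xh)$, and its Chevalley generators $E_1,\ldots,E_{n-1}$ act by the derivations $E_i=\sum_p x_{pi}\,\partial/\partial x_{p,i+1}$. The module $R_d$ is irreducible, with highest weight vector $\Delta_{[k]}^d$. We realize $V(d\omega_k)$ as the dual vector space of $R_d$, with the action $\langle g,hv\rangle=\langle h^{t}g,v\rangle$. Evaluation at $X$ determines a line in $V(d\omega_k)$, and $h$ carries the line of $X$ to the line of $hX$.

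An \defn{interval} is a nonempty set $C\subset[n]$ of consecutive integers. Let $\GL(C)\subset\GL(n)$ be the corresponding diagonal block. Once $C$ is fixed, $R_d[\mu]$ denotes the $\GL(C)$-isotypic component of $R_d$ of highest weight $\mu$. Only partitions $\mu$ with $\mu_1\le d$ occur. For these, the entries $\mu'_1$ and $\mu'_d$ of the conjugate partition count the nonzero parts of $\mu$ and the parts equal to $d$.

\subsection{Crystals}
Let $B(d\omega_k)$ be the set of semistandard tableaux with $k$ rows, $d$ columns, and entries in $[n]$. To apply the crystal operator $\tilde e_i$, regard the letters $i+1$ and $i$ of the row word as opening and closing brackets, and lower the leftmost unmatched $i+1$. The result is $0$ if there is none. Let $\varepsilon_i(T)$ be the largest $m$ with $\tilde e_i^mT\ne0$.

Given an interval $C$, apply to $T$ the operators $\tilde e_i$ with $i,i+1\in C$ for as long as possible. The resulting tableau does not depend on the choices, and the entries of its weight indexed by $C$ form a partition $\sh_C(T)$. The branching rule for crystals says that
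\begin{equation}\label{eq:branch}
\dim R_d[\mu]=\#\{T\in B(d\omega_k)\mid \sh_C(T)=\mu\}.
\end{equation}
For $C=[j]$, the partition $\sh_C(T)$ is the shape formed by the entries $\le j$ of $T$.

We write $\chi$ for the permutation $i\mapsto i+1\pmod n$ of $[n]$, and also for \defn{promotion}. Promotion is a bijection of $B(d\omega_k)$ which shifts weights cyclically one step to the right and satisfies $\chi\tilde e_i=\tilde e_{i+1}\chi$ for $1\le i\le n-2$; see \cite{Shi}. Hence
\begin{equation}\label{eq:prom}
\sh_{\chi C}(\chi T)=\sh_C(T)\qquad\text{if } n\notin C.
\end{equation}

Let $2T\in B(2d\omega_k)$ be obtained by writing each column of $T$ twice. This doubles each bracket of the row word, so $\varepsilon_i(2T)=2\varepsilon_i(T)$ and $\tilde e_i^{\,2}(2T)=2(\tilde e_iT)$, an instance of Kashiwara's similarity of crystals \cite{KasSim}. Hence
\begin{equation}\label{eq:double}
\sh_C(2T)=2\sh_C(T).
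\end{equation}

\subsection{Canonical bases}\label{sec:can}
Let $\{G(T)\mid T\in B(d\omega_k)\}$ be the canonical basis of $V(d\omega_k)$ at $q=1$, and let $\{H(T)\}$ be the dual basis of $R_d$, normalized to contain $\Delta_{[k]}^d$. Both $G(T)$ and $H(T)$ have the weight of $T$. We use two standard facts.
\begin{enumerate}
\item[(B1)] If $m=\varepsilon_i(T)$, then $E_i^mH(T)=m!\,H(\tilde e_i^mT)$ and $E_i^{m+1}H(T)=0$.
\item[(B2)] If $C$ is an interval and $\Lambda$ is a set of partitions closed downwards in dominance order, then $\bigoplus_{\mu\in\Lambda}R_d[\mu]$ is spanned by a subset of the dual canonical basis.
\end{enumerate}
The first is \cite[Lemma 5.1.1]{KasGl}. The second is the dual form of \cite[Proposition 27.1.8]{Lus}, applied to a standard Levi subalgebra. See \cite[Section 3.2]{BGL} for an account at $q=1$.

\begin{lemma}\label{lem:subset}
The subset in {\rm (B2)} is $\{H(T)\mid \sh_C(T)\in\Lambda\}$.
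\end{lemma}
\begin{proof}
By (B1), the $\GL(C)$-module generated by $H(T)$ contains a highest weight vector of weight $\sh_C(T)$. So every member of the subset has $\sh_C(T)\in\Lambda$. By \eqref{eq:branch}, the two sets have the same size.
\end{proof}

\subsection{Squares}
For $g\in R_d$, let $\supp(g)$ be the set of $T$ such that $H(T)$ occurs in the expansion of $g$. The next lemma is a special case of the multiplicativity of string parameters \cite{Cal,Kav}. We include the proof.

\begin{lemma}\label{lem:square}
For every nonzero $g\in R_d$ there is $T\in\supp(g)$ with $2T\in\supp(g^2)$.
\end{lemma}
\begin{proof}
Let $u\neq 0$ be homogeneous, and let $m$ be the maximum of $\varepsilon_i$ on $\supp(u)$. By (B1), $E_i^m$ kills the terms of $u$ with $\varepsilon_i<m$ and sends the others to nonzero multiples of distinct basis elements. Thus $m$ is the largest exponent with $E_i^mu\ne0$, and
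\begin{equation}\label{eq:supp}
\supp(E_i^mu)\subset\tilde e_i^m\supp(u).
\end{equation}

We induct on the greatest length of a word in the $E_i$ that does not kill $g$. If every $E_i$ kills $g$, then $g$ is a multiple of $\Delta_{[k]}^d$ and the claim is clear. Otherwise choose $i$ and $m\ge1$ with $g_1=E_i^mg\ne0$ and $E_ig_1=0$. The Leibniz rule gives
$$
E_i^{2m}(g^2)=\tbinom{2m}{m}g_1^2\ne0,\qquad E_i^{2m+1}(g^2)=0.
$$
By induction there is $S\in\supp(g_1)$ with $2S\in\supp(g_1^2)$. By \eqref{eq:supp}, we have $S=\tilde e_i^mT$ and $2S=\tilde e_i^{2m}T'$ for some $T\in\supp(g)$ and $T'\in\supp(g^2)$. Since also $2S=\tilde e_i^{2m}(2T)$, we get $T'=2T$.
\end{proof}

\begin{cor}\label{cor:radical}
Let $J\subset R$ be an ideal spanned by dual canonical basis elements. If $H(T)\notin J$ implies $H(2T)\notin J$, then $J$ is radical.
\end{cor}
\begin{proof}
Otherwise there is a homogeneous $g\notin J$ of positive degree with $g^2\in J$. After subtracting an element of $J$, we may assume that no basis element occurring in $g$ lies in $J$. By Lemma \ref{lem:square}, some basis element outside $J$ occurs in $g^2$, a contradiction.
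\end{proof}

\section{Rank conditions and positroid varieties}

\subsection{Schubert and positroid varieties}
For $A\subset[n]$, let $\rk_A(X)$ be the rank of the columns of $x$ indexed by $A$. For a $k$-element subset $I\subset[n]$, the \defn{Schubert variety} $X_I$ is defined by the inequalities
\begin{equation}\label{eq:schub}
\rk_{[j]}\le\#(I\cap[j]),\qquad 1\le j<n.
\end{equation}
It is the closure of the orbit of the coordinate plane $e_I={\rm span}(e_i\mid i\in I)$ under the lower triangular group $B_-$.

Let $\chi\in\GL(n)$ be the signed rotation, with $\chi e_i=e_{i+1}$ for $i<n$ and $\chi e_n=(-1)^{k-1}e_1$. Clearly $\rk_{\chi A}(\chi X)=\rk_A(X)$. Let $f:\Z\to\Z$ be a $(k,n)$-bounded affine permutation, that is, a bijection with $f(i+n)=f(i)+n$, $i\le f(i)\le i+n$, and $\sum_{i=1}^n(f(i)-i)=kn$. Its Grassmann necklace consists of the $k$-element sets $I_a=\{f(b)\mid b<a\le f(b)\}\bmod n$. The \defn{positroid variety} is
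$$
\Pi_f=\bigcap_{a=1}^n\chi^{a-1}X_{\chi^{1-a}I_a},
$$
taken with its reduced structure. Its homogeneous coordinate ring is $R(\Pi_f)=R/\I(\Pi_f)$.

\subsection{A single rank condition}
The first half of the next lemma is the classical description of determinantal ideals by Young diagrams; compare \cite{DEP}.

\begin{lemma}\label{lem:rank}
Let $C$ be an interval, and let $N\subset R_d$ be an irreducible $\GL(C)$-submodule of highest weight $\mu$. Among the points of $\Gr(k,n)$ at which some element of $N$ is nonzero, the minimum of $\rk_C$ is $\mu'_1$, and the minimum of $\rk_{C^c}$ is $k-\mu'_d$.
\end{lemma}
\begin{proof}
Let $g\in N$ be a highest weight vector. Its translates span $N$, and $\rk_C$ is $\GL(C)$-invariant, so we may minimize $\rk_C$ over the matrices $x$ with $g(x)\ne0$. Let $v_1,\ldots,v_m$ be the columns indexed by $C$, and put $\ell=\mu'_1$. The polynomial $g$ is homogeneous of degree $\mu_j$ in $v_j$, and is unchanged when a combination of $v_1,\ldots,v_{j-1}$ is added to $v_j$. If $v_1,\ldots,v_\ell$ are dependent, such an operation makes one of them zero, so $g(x)=0$. On the other hand, $g$ does not involve $v_{\ell+1},\ldots,v_m$, so we can set these to zero without changing $g(x)$. The minimum is therefore $\ell$.

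For the second claim, use the isomorphism $X\mapsto X^\perp$ onto $\Gr(n-k,n)$. It replaces $\Delta_I$ by $\pm\Delta_{I^c}$, and it replaces the action of $h$ in degree $d$ by $\det(h)^d$ times the action of $(h^{t})^{-1}$. So $N$ becomes an irreducible module of highest weight $(d-\mu_m,\ldots,d-\mu_1)$. By the first claim, the minimum of $\rk_C(X^\perp)$ is $m-\mu'_d$. Finally,
\[
\rk_C(X^\perp)=m-\dim(X\cap\C^C)=m-k+\rk_{C^c}(X).\qedhere
\]
\end{proof}

A \defn{cyclic interval} is a set $A=\chi^a[j]$ with $1\le j<n$. Put $Z_{A,r}=\{X\mid\rk_A(X)\le r\}$. Define the \defn{rank of a tableau} on $A$ by
$$
\rk_A(T)=\min\{\rk_A(X)\mid H(T)(X)\ne0\},
$$
so that $H(T)$ vanishes on $Z_{A,r}$ exactly when $\rk_A(T)>r$.

\begin{proposition}\label{prop:one}
For a cyclic interval $A$ and an integer $r$, the space $\I(Z_{A,r})_d$ has basis $\{H(T)\mid\rk_A(T)>r\}$. Moreover,
\begin{equation}\label{eq:rank}
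\rk_A(T)=\begin{cases}\sh_A(T)'_1&\text{if $A$ is an interval,}\\ k-\sh_{A^c}(T)'_d&\text{if $A^c$ is an interval.}\end{cases}
\end{equation}
When $A$ and $A^c$ are both intervals, both formulas hold.
\end{proposition}
\begin{proof}
Choose an interval $C\in\{A,A^c\}$. Put $\rho(\mu)=\mu'_1$ if $C=A$, and $\rho(\mu)=k-\mu'_d$ if $C=A^c$. In either case $\I(Z_{A,r})_d$ is a $\GL(C)$-submodule. By Lemma \ref{lem:rank} and complete reducibility, it equals $\bigoplus_{\mu\in\Lambda}R_d[\mu]$, where
$$
\Lambda=\{\mu\mid\mu_1\le d\text{ and }\rho(\mu)>r\}.
$$
Moving down in dominance order preserves the condition $\mu_1\le d$. It cannot decrease the number of nonzero parts, and it cannot increase the number of parts equal to $d$. So $\Lambda$ is closed downwards, and Lemma \ref{lem:subset} gives the basis $\{H(T)\mid\rho(\sh_C(T))>r\}$. Since $r$ is arbitrary, $\rk_A(T)=\rho(\sh_C(T))$.
\end{proof}

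\begin{cor}\label{cor:inv}
For every cyclic interval $A$, we have $\rk_A(2T)=\rk_A(T)=\rk_{\chi A}(\chi T)$.
\end{cor}
\begin{proof}
Let $C$ be whichever of $A$ and $A^c$ does not contain $n$. Then $C$ and $\chi C$ are intervals. Substitute \eqref{eq:double} and \eqref{eq:prom} into \eqref{eq:rank}, noting that $(2\mu)'_1=\mu'_1$ and $(2\mu)'_{2d}=\mu'_d$.
\end{proof}

\section{The cyclic Demazure module}

\subsection{Modules and crystals}
Let $T_I\in B(d\omega_k)$ be the tableau all of whose columns equal $I$. The \defn{Demazure module} $V_I(d\omega_k)$ is the span of $B_-\cdot G(T_I)$. The \defn{Demazure crystal} $B_I(d\omega_k)$ is the set of tableaux that are entrywise at least $T_I$.\footnote{This is the description in \cite[Proposition 5.3]{Lam}. The crystal is first introduced there as the set of tableaux reached from $T_I$ by lowering operators, which read literally is too small. For $I=\{1,3\}$ and $n=4$, it omits the tableau with columns $13$ and $34$, although $\Delta_{13}\Delta_{34}$ does not vanish on $X_I$.} Lam's \defn{cyclic Demazure module} and \defn{cyclic Demazure crystal} are
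$$
V_f(d\omega_k)=\bigcap_{a=1}^n\chi^{a-1}V_{\chi^{1-a}I_a}(d\omega_k),\qquad
B_f(d\omega_k)=\bigcap_{a=1}^n\chi^{a-1}B_{\chi^{1-a}I_a}(d\omega_k).
$$
Here $\chi$ is the signed rotation on the left and promotion on the right.

\begin{theorem}[{\cite[Theorems 5.4 and 5.5]{Lam}}]\label{thm:main}
Let $f$ be a $(k,n)$-bounded affine permutation and let $d\ge1$.
\begin{enumerate}
\item The $G(T)$ with $T\in B_f(d\omega_k)$ form a basis of $V_f(d\omega_k)$.
\item We have $\I(\Pi_f)_d=V_f(d\omega_k)^\perp$, and the $H(T)$ with $T\notin B_f(d\omega_k)$ form a basis of this space.
\item The images of the $H(T)$ with $T\in B_f(d\omega_k)$ form a basis of $R(\Pi_f)_d$.
\end{enumerate}
\end{theorem}

We deduce this from a statement in which the same inequalities are imposed on points and on tableaux.

\begin{theorem}\label{thm:system}
Let $\cS$ be any system of inequalities $\rk_A\le r$, where the sets $A$ are cyclic intervals. Let $Y\subset\Gr(k,n)$ be the set of points satisfying $\cS$. Then $\I(Y)$ has basis $\{H(T)\mid T\text{ does not satisfy }\cS\}$.
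\end{theorem}

\begin{example}
Let $k=2$, $n=4$ and $f=[2547]$. Then $\Pi_f$ is defined by $\rk_{\{1,2\}}\le1$ and $\rk_{\{3,4\}}\le1$. For a tableau whose entries $1$ and $2$ occupy the shape $\mu$, these inequalities read $\mu'_1\le1$ and $2-\mu'_d\le1$, that is, $\mu=(d)$. There are $(d+1)^2$ such tableaux. For $d=2$ they are the nine listed in \cite{Lam}.
\end{example}

\subsection{Proof of Theorem \ref{thm:system}}
Let $J$ be the sum of the ideals $\I(Z_{A,r})$ over the inequalities in $\cS$. By Proposition \ref{prop:one}, $J$ is spanned by the $H(T)$ such that $T$ does not satisfy $\cS$. If $T$ satisfies $\cS$, then so does $2T$ by Corollary \ref{cor:inv}. Hence $J$ is radical by Corollary \ref{cor:radical}. Its zero set is the cone over $Y$, so $J=\I(Y)$ by the Nullstellensatz. \qed

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof}
By \eqref{eq:rank}, $\rk_{[j]}(T)$ is the number of entries $\le j$ in the first column of $T$. So the inequalities \eqref{eq:schub} that define $X_I$ also define $B_I(d\omega_k)$. By Corollary \ref{cor:inv}, the variety $Y_a=\chi^{a-1}X_{\chi^{1-a}I_a}$ and the set $B_a=\chi^{a-1}B_{\chi^{1-a}I_a}(d\omega_k)$ are then defined by one and the same system $\cS_a$.

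Extremal weight spaces have dimension one, so $G(T_I)$ is a multiple of evaluation at $e_I$. The orbit $B_-e_I$ is dense in $X_I$, so $V_I(d\omega_k)=\I(X_I)_d^\perp$. Rotating gives
$$
\chi^{a-1}V_{\chi^{1-a}I_a}(d\omega_k)=\I(Y_a)_d^\perp.
$$
By Theorem \ref{thm:system} for $\cS_a$, this space has basis $\{G(T)\mid T\in B_a\}$. Intersecting over $a$ proves (1). Theorem \ref{thm:system} for $\cS_1\cup\cdots\cup\cS_n$ shows that $\I(\Pi_f)_d$ has basis $\{H(T)\mid T\notin B_f(d\omega_k)\}$. Together with (1), this proves (2) and (3). \qed

\medskip
The argument also gives $\I(\Pi_f)=\sum_a\I(Y_a)$, which is the reducedness theorem of \cite{KLS,KLS2}.

\subsection{Global sections}\label{sec:sections}
In \cite{Lam}, the space $R(\Pi_f)_d$ is identified with $\Gamma(\Pi_f,\cO(d))$ by quoting the following result of \cite{KLS,KLS2}. Corollary \ref{cor:radical} replaces Frobenius splitting here as well. We use only that $\Pi_f$ is irreducible and that $\Delta_{I_1}$ is not identically zero on it \cite[Section 5]{KLS}. The dimension count in the proof is Hodge's \cite{Hod}.

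\begin{proposition}
The restriction map $R_d\to\Gamma(\Pi_f,\cO(d))$ is surjective.
\end{proposition}
\begin{proof}
Put $I=I_1$ and $K=\I(\bigcup_{I'>I}X_{I'})$, where subsets are compared entrywise. By Theorem \ref{thm:system}, $K$ is spanned by the $H(T)$ such that the first column of $T$ is not strictly greater than $I$. So $\dim K_d/\I(X_I)_d$ counts the tableaux with first column $I$. Deleting that column shows that this number is $\dim(R/\I(X_I))_{d-1}$. Since $\Delta_I\in K$ is a nonzerodivisor modulo $\I(X_I)$, we get $K=\I(X_I)+(\Delta_I)$. Thus $\I(\Pi_f)+(\Delta_I)=\I(\Pi_f)+K$. Doubling preserves ranks and first columns, so this ideal is radical by Corollary \ref{cor:radical}.

Surjectivity holds for large $d$, and we use descending induction. Given $s\in\Gamma(\Pi_f,\cO(d))$, lift $\Delta_Is$ to $g\in R_{d+1}$. Then $g$ vanishes on $\Pi_f\cap\{\Delta_I=0\}$, so $g\equiv\Delta_Ig'$ modulo $\I(\Pi_f)$ for some $g'\in R_d$. By irreducibility, $g'$ restricts to $s$.
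\end{proof}

\subsection{Cyclic symmetry}\label{sec:cyclic}
The cyclic symmetry of the basis was not needed above, but it too has a brief proof. We follow Rush \cite{Rush} in restricting to $\GL(n-1)$. We then compare two such restrictions directly, which avoids \cite{BZ}. The extra input is the following case of \cite[Proposition 27.1.7]{Lus}: if a sum of weight spaces of $V(d\omega_k)$ is an irreducible $\GL(C)$-module for an interval $C$, then the $G(T)$ lying in it form its canonical basis, with the restricted crystal structure.

\begin{theorem}[{\cite{Rho}, \cite[Theorem 2.2]{Lam}}]
For all $T\in B(d\omega_k)$, we have $\chi\cdot G(T)=G(\chi T)$ and $\chi\cdot H(T)=H(\chi T)$.
\end{theorem}
\begin{proof}
For $0\le j\le d$, let $M_j\subset V(d\omega_k)$ be the sum of the weight spaces with last coordinate $j$. Then $\chi M_j$ is the sum of those with first coordinate $j$. Since the shape is a rectangle, the branching rule shows that these are irreducible under $\GL([n-1])$ and $\GL(\{2,\ldots,n\})$ respectively. Conjugation by $\chi$ matches the Chevalley generators of the two groups, and promotion matches the two crystals. The canonical basis of an irreducible module is determined by the Chevalley generators up to one scalar. Hence $\chi\cdot G(T)=c_jG(\chi T)$ for $G(T)\in M_j$. As $\chi$ is an orthogonal matrix, $\chi\cdot H(T)=c_j^{-1}H(\chi T)$.

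To find $c_j$, note that $\chi\cdot\Delta_I=\Delta_{\chi I}$, and consider
$$
u=\Delta_{[k]}^{d-j}\Delta_{[k-1]\cup\{n\}}^{j},\qquad \chi\cdot u=\Delta_{\{2,\ldots,k+1\}}^{d-j}\Delta_{[k]}^{j}.
$$
Their weights are the highest weights of $M_j$ and $\chi M_j$. These have multiplicity one, so $u$ and $\chi\cdot u$ are multiples of dual canonical basis elements. Apply in turn the highest nonvanishing divided powers of $E_{n-1},\ldots,E_k$ to $u$, and those of $E_1,\ldots,E_k$ to $\chi\cdot u$. The result is $\Delta_{[k]}^d$ in both cases. By (B1) both multiples equal $1$, so $c_j=1$.
\end{proof}

\section{Future directions}
The proof of Theorem \ref{thm:main} uses (B1) only up to nonzero scalars. It therefore applies to any choice of $L$-perfect bases of the modules $R_d$ in the sense of \cite{BGL}, whether or not they are cyclically symmetric. In particular, the ideal of a positroid variety is also spanned by a subset of the Mirkovi\'c--Vilonen basis. The step that is special to the Grassmannian is Proposition \ref{prop:one}.

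\begin{problem}
Determine the projected Richardson varieties \cite{KLS2} in other flag varieties whose ideals are compatible with every $L$-perfect basis.
\end{problem}

\end{document}
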